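\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{High-frequency dynamics of randomly coupled spins\\ beyond the mean-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the scale of the exponential tail of the spin correlator, $\langle SS\rangle_\omega\sim e^{-\tau_*\omega}$, in the spin-$1/2$ Heisenberg model with random couplings at infinite temperature. No approximation is made. On hypercubic lattices of any dimension $d\ge2$, and on planar lattices with any interaction range, we prove that $1/\tau_*$ equals $g+Z|\bar J|$ up to universal constant factors. Here $g$ is the root mean square exchange field, $Z$ the coordination number and $\bar J$ the mean coupling. For $\bar J=0$ and large $Z$ we show that $0.707<g\tau_*<1.779$. This proves, for the full quantum Hamiltonian, the upper bound that Faoro, Ioffe and Kitaev conjectured within mean-field theory. For $\bar J\ne0$ mean-field theory fails: $g\tau_*$ tends to zero as $Z\to\infty$.
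\end{abstract}

\section*{Introduction}

A spin in a hot paramagnet fluctuates at frequencies set by the root mean square $g$ of its exchange field. It can also absorb a much larger quantum, but only by sharing it among many other spins. These rare processes control the wings of magnetic resonance lines, the heating of driven systems and the lifetime of strongly coupled spin pairs. Their rate is expected to fall as $e^{-\tau_*\omega}$. Our aim is to determine $\tau_*$ from the Heisenberg Hamiltonian itself.

Faoro, Ioffe and Kitaev~\cite{FIK} replaced the exchange field by self-consistent Gaussian noise, which they expected to be valid for a large coordination number $Z$. Two further approximations, with errors conjectured to have opposite signs, gave $1.74<g\tau_*<1.78$. The same self-consistent equations had been studied by Zobov~\cite{Zobov88}, who obtained a majorant, a minorant and the exponential wing. They are now known as spin dynamical mean-field theory~\cite{Graesser}. Corrections to $\tau_*$ on hypercubic lattices were estimated by an expansion in $1/d$~\cite{Zobov00,ZP}. All this work takes the limit $Z\to\infty$ before the limit $\omega\to\infty$.

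Less is known rigorously. Locality implies that $1/\tau_*$ is at most of order $ZJ$, where $J$ is the size of one coupling~\cite{ADH}. For random couplings of zero mean this improves to order $\sqrt ZJ$~\cite{HPA}. That $\tau_*$ is finite is the content of the operator growth hypothesis~\cite{Parker}. It was proved for a special planar model by Bouch~\cite{Bouch} and for the quantum Ising model by Cao~\cite{Cao}. The corresponding growth bound for uniform XY and XYZ models is due to Shiraishi and Tasaki~\cite[App.~A.3]{ST}. These proofs use a hierarchical lattice tree constructed by Bouch. Such a tree by itself only shows that $1/\tau_*$ is at least of order $J$, which leaves open the choice between $J$, $\sqrt ZJ$ and $ZJ$.

We show that the answer is $\sqrt ZJ$ if the mean coupling vanishes and $ZJ$ if it does not. In the first case we also prove the numerical bound $g\tau_*<1.779$ for large $Z$. In the second case the limits $Z\to\infty$ and $\omega\to\infty$ do not commute. In particular, for the uniform hypercubic model the convergence radius has no $1/d$ expansion around the mean-field value. We also bound $1/\tau_*$, for any individual sample, by the spectral norm of the coupling matrix.

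Like Refs.~\cite{Bouch,ST}, we follow the longest Pauli strings in the evolving spin operator. The new step is to use Bouch's tree only as a skeleton that carries large clusters, whose growth then sets the rate. If the signs of the couplings are random, different cascades inside a cluster add in probability. If the mean is nonzero, there are strings for which all cascades add in amplitude.

Two limitations should be stated. We do not prove the lower estimate $1.74$ of Ref.~\cite{FIK}; our lower bounds are $0.707$ on the lattices above and $1.57$ on the Bethe lattice. Also, the universal constants are far from optimal, and mean-field theory may remain accurate in a wide window of intermediate frequencies.

We first state the results and prove the upper bounds on the noise. Next we estimate $\tau_*$ from incoherent cascades, and then from coherent ones. We end with the consequences for low frequency noise.

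\section{High frequency noise}

We consider spins $\vec S_j=\vec\sigma_j/2$ with the Hamiltonian
\begin{equation}
H=-\sum_{j<k}J_{jk}\,\vec S_j\vec S_k
\end{equation}
on one of two families of lattices. The \emph{hypercubic} lattice is $\ZZ^d$, $d\ge2$, with nearest-neighbor bonds, so that $Z=2d$. The \emph{planar} lattice is $\ZZ^2$ with bonds between all sites at $\ell^1$ distance at most $R$, so that $Z=2R(R+1)$. The couplings are independent copies of $J=\bar J+\xi$, not identically zero. We assume that $\xi$ is symmetric, with variance $s^2\ge0$ and $\overline{\xi^{2p}}\le(2p-1)!!\,s^{2p}$. This includes constant, two-valued and Gaussian couplings. We put
\begin{equation}
g^2=\tfrac14Z\,\overline{J^2},\qquad \Omega=g+Z|\bar J|,
\end{equation}
so that $g$ is the same as in Ref.~\cite{FIK}. The letters $c,C$ denote positive absolute constants, which may change from line to line.

The Pauli strings are orthonormal in the product $\langle X,Y\rangle=\Tr X^\dagger Y/\Tr1$. Let $\cL X=[X,H]$, and let $\mu$ be the spectral measure of $\cL$ in the vector $\sigma_0^3$. It is even, and its Fourier transform is the normalized spin correlator $F(t)$. On the imaginary axis,
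\begin{equation}
F(\ii\tau)=\int\cosh(\omega\tau)\,d\mu(\omega)=\sum_{n\ge0}\frac{D_{2n}}{(2n)!}\tau^{2n}.
\end{equation}
We define $\tau_*$ as the convergence radius of this series. Each moment $D_{2n}$ involves finitely many couplings, and the bounds below show that the moments determine $\mu$ on the infinite lattice. Unless a sample is specified, $F$, $\mu$ and $\tau_*$ refer to the disorder average.

Our main result is that, for all these lattices and distributions,
\begin{equation}
c\,\Omega\le\frac1{\tau_*}\le2\Omega,\qquad
e^{-C\omega/\Omega}\le\mu\{|\omega'|\ge\omega\}\le4e^{-\omega/2\Omega}
\label{main}
\end{equation}
for all sufficiently large $\omega$. Moreover, there is an absolute constant $Z_0$ such that
\begin{equation}
1/\sqrt2\le g\tau_*<1.779\qquad\text{if $\bar J=0$ and $Z\ge Z_0$.}
\label{window}
\end{equation}
On hypercubic lattices, if $\overline{|\ln|J||}<\infty$, the bounds~\eqref{window} also hold for almost every sample, with $Z_0$ depending on the distribution. Finally, every sample with $0<J_0\le J_{jk}\le J_1$ on the bonds satisfies
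\begin{equation}
\frac{\pi}{\sqrt2\,ZJ_1}\le\tau_*\le\frac{C}{ZJ_0}.
\label{uniform}
\end{equation}

Let us start with the upper bounds on the noise. The first is a version of the pairing argument of Ref.~\cite{HPA} that keeps the mean. Write $\cL=\sum_eJ_e\cL_e$, where $e$ runs over bonds. Since $\vec S_j\vec S_k$ has eigenvalues $1/4$ and $-3/4$, we have $\|\cL_e\|=1$. The term of $D_n$ with bonds $e_1,\dots,e_n$ vanishes unless each bond touches the origin or an earlier bond. The modulus of $\overline{J_{e_1}\cdots J_{e_n}}$ is at most its value for Gaussian couplings with mean $|\bar J|$ and variance $s^2$. Wick's theorem splits the $n=2p+q$ positions into $p$ pairs and $q$ singletons, in $n!/(2^pp!\,q!)$ ways. The $i$-th of these blocks, in order of first appearance, has at most $iZ$ choices of bond. Hence
\begin{equation}
F(\ii\tau)\le\sum_{p,q}\binom{p+q}{p}\Bigl(\frac{Zs^2\tau^2}{2}\Bigr)^p(Z|\bar J|\tau)^q
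\le\frac1{1-Z|\bar J|\tau-2g^2\tau^2}
\label{wick}
\end{equation}
as long as the denominator is positive. In particular, $F(\ii/2\Omega)\le2$. This gives both upper bounds in~\eqref{main}. It also gives the left side of~\eqref{window}, on average and therefore almost surely.

Call the number of sites occupied by a string its size. A term $\sigma_j^a\sigma_k^a$ either commutes with a string or changes its size by one. Thus $\cL=\cL_++\cL_+^\dagger$, where
\begin{equation}
\cL_+=\frac12\sum_{j,k,a}J_{jk}\,b_k^{a\dagger}L_j^a .
\label{Lplus}
\end{equation}
Here $L_j^a=\frac12[\sigma_j^a,\cdot\,]$ acts as a spin-1 generator on the Pauli matrices at $j$. The operator $b_k^{a\dagger}$ puts $\sigma^a$ on the site $k$ if it is empty, and gives zero otherwise.

Let $X$ and $Y$ be unit vectors of sizes $w$ and $w+1$, and let $\|J\|$ be the spectral norm of the matrix $J_{jk}$. We have $\sum_{k,a}\|b_k^aY\|^2=w+1$ and
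\[
\sum_{k,a}\Bigl\|\sum_jJ_{jk}L_j^aX\Bigr\|^2\le\|J\|^2\sum_{j,a}\|L_j^aX\|^2=2w\|J\|^2 .
\]
By the Cauchy--Schwarz inequality, $|\langle Y,\cL_+X\rangle|\le\|J\|\sqrt{w(w+1)/2}$. So $D_{2n}$ is bounded by a sum over walks of $w\ge1$ that start and end at $1$, with these weights. With weight $w(w+1)$ per pair of opposite steps, this is the classical path sum for the Taylor coefficients of $\sec^2$. We obtain, for an arbitrary coupling matrix,
\begin{equation}
F(\ii\tau)\le\sec^2\bigl(\|J\|\tau/\sqrt2\bigr)\quad\text{for }0\le\tau<\frac{\pi}{\sqrt2\,\|J\|}.
\label{spectral}
\end{equation}
This implies the left side of~\eqref{uniform}. It remains useful for oscillating interactions for which $\sum_k|J_{jk}|$ diverges but $\|J\|$ is finite.

We now turn to lower bounds. Define
\begin{equation}
A_n=\frac1{n!}\|\cL_+^n\sigma_0^3\|,\qquad \gamma=\limsup_{n\to\infty}\bigl(\overline{A_n^2}\bigr)^{1/2n}.
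\end{equation}
For any real monic polynomial $P_n$ of degree $n$, the part of $P_n(\cL)\sigma_0^3$ of size $n+1$ is $\cL_+^n\sigma_0^3$. Therefore
\begin{equation}
\int P_n^2\,d\mu\ge n!^2\,\overline{A_n^2}.
\label{monic}
\end{equation}
We take the Meixner--Pollaczek polynomials, generated by
\[
\sum_nP_n(\omega)\frac{z^n}{n!}=\exp\Bigl(\frac{2\tau\omega}{\pi}\arctan\frac{\pi z}{2\tau}\Bigr).
\]
In the unit disk $|\operatorname{Re}\arctan|<\pi/4$, so Cauchy's estimate gives $|P_n(\omega)|\le n!\,(\pi/2\tau)^ne^{\tau|\omega|/2}$. Then $\overline{A_n^2}\le2(\pi/2\tau)^{2n}F(\ii\tau)$, and
\begin{equation}
\tau_*\le\frac{\pi}{2\gamma}.
\label{taugamma}
\end{equation}
The same holds for a single sample, without the averages. Equality in~\eqref{taugamma} would correspond to the familiar relation between $\tau_*$ and the slope of the Lanczos coefficients~\cite{Parker}.

We will show that
\begin{equation}
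\overline{A_n^2}\ge(c\,\Omega)^{2n}\quad\text{for all $n$ in an infinite arithmetic progression.}
\label{goal}
\end{equation}
This completes the proof of~\eqref{main}. The first lower bound follows from~\eqref{taugamma}. For the second, we have $D_{2n}\ge n!^2(c\Omega)^{2n}$ by~\eqref{monic} and $D_{4n}\le2(4n)!(2\Omega)^{4n}$ by~\eqref{wick}. The Paley--Zygmund inequality gives
\[
\mu\{|\omega'|\ge cn\Omega\}\ge\mu\{\omega'^{\,2n}\ge D_{2n}/2\}\ge\frac{D_{2n}^2}{4D_{4n}}\ge e^{-Cn}.
\]
It remains to take the smallest $n$ in the progression with $cn\Omega\ge\omega$.

\section{Estimates for $\tau_*$}\label{sec:est}

Each application of $\cL_+$ attaches a new site by one bond. Hence
\begin{equation}
\frac1{n!}\cL_+^n\sigma_0^a=\sum_T\Bigl(\prod_{e\in T}\frac{J_e}2\Bigr)X_T^a ,
\label{trees}
\end{equation}
where $T$ runs over trees with $n$ bonds rooted at the origin. The operator $X_T^a$ is $1/n!$ times the sum over all orders in which $T$ can be grown, and it occupies every site of $T$. By rotation invariance, $\langle X_T^a,X_T^b\rangle=\nu(T)\delta^{ab}$, where $\nu(T)$ depends only on the shape of $T$. We write $A_m(\Gamma)$ for the quantity $A_m$ of a rooted subgraph $\Gamma$.

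We need one combinatorial input. For a bond $b$ of a rooted tree, let $\eta(b)$ be the number of bonds downstream of $b$, including $b$. A tree with $n$ bonds can be grown in $n!/\prod_b\eta(b)$ ways. There is a constant $C_0>1$ such that, for every $M$, some rooted tree in $\ZZ^2$ with $M$ bonds has $\prod_b\eta(b)\le C_0^M$. This is due to Bouch~\cite{Bouch} for infinitely many $M$; see~\cite[Theorem~1.1]{Tasaki} for all $M$.

Subdivide each bond $b$ of this tree into an even number $\ell$ of bonds, and attach a short path (a stalk) to its midpoint. The result is the \emph{skeleton}, with $h$ bonds for each $b$. At the tip of each stalk we attach a graph $\Gamma_b$ (a \emph{bush}) by its root. Suppose that the whole graph lies in the lattice, and that no other lattice bonds join its sites. We claim that, for every $m$,
\begin{equation}
A_{M(m+h)}\ge\prod_b\biggl[A_m(\Gamma_b)\prod_{e\in b}\frac{|J_e|}{2C_0(m+h)}\biggr],
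\label{skeleton}
\end{equation}
where $e\in b$ runs over the $h$ skeleton bonds belonging to $b$.

To prove this, project on strings that occupy the skeleton and exactly $m$ further sites of each bush. Every skeleton bond is then used once, with some label $a$ in~\eqref{Lplus}. This label can be read off the final string: up to a phase, $\sigma^a$ is the product of all Pauli matrices beyond the bond. We may therefore project further, prescribing the label $1$ on skeleton bonds of odd depth and $3$ on those of even depth. Any skeleton site other than a stalk tip starts with some $\sigma^a$ and is acted on only by powers of a single $L^{a'}$, $a'\ne a$. The result has unit norm and does not depend on the order of the steps.

Now fix the order of the steps inside each bush. The number of compatible total orders is that of the tree with each bush replaced by a path of $m$ bonds. It is at least
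\[
\frac{[M(m+h)]!}{m!^M\,[C_0(m+h)]^{Mh}},
\]
because $\eta(e)\le(m+h)\eta(b)$ for $e\in b$. The sum over the internal orders of a bush has norm $m!\,A_m(\Gamma_b)$. This proves~\eqref{skeleton}.

Without stalks or bushes ($m=0$, $h=\ell=2$), the skeleton fits as required in $\ZZ^2\subset\ZZ^d$, and in the sublattice $R\ZZ^2$ of the planar lattice. This gives $\overline{A_{2M}^2}\ge(g/2C_0\sqrt Z)^{4M}$. Since $\Omega\le3\sqrt Zg$, the bound~\eqref{goal} follows for any bounded range of $Z$. From now on $Z$ is large.

If the bushes satisfy $\overline{A_m(\Gamma)^2}\ge\lambda^{2m}$ with $\lambda\le2\sqrt Zg$, then~\eqref{skeleton} and independence give
\begin{equation}
\bigl(\overline{A_n^2}\bigr)^{1/2n}\ge\lambda\,[2C_0Z(m+h)]^{-h/(m+h)},\qquad n=M(m+h).
\label{transfer}
\end{equation}
The last factor tends to $1$ when $h\ln(Z(m+h))\ll m$. Thus the growth of a single large bush bounds the growth rate of the infinite lattice.

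The incoherent cascades are counted by the numbers
\[
a_m=\sum_T\frac{\nu(T)}{|\Aut T|},
\]
where the sum is over shapes of rooted trees with $m$ bonds. We prove below that
\begin{equation}
a_m\ge\rho^m,\qquad\rho=0.78 .
\label{am}
\end{equation}
Let us first see what this implies.

On the hypercubic lattice, take $\ell=2$ and stalks of one bond along the third axis, so that $h=3$. The bush is the lattice of dimension $d'=d-3$ spanned by the remaining axes. Inside it, consider trees whose $m$ bonds point along different axes. Such a tree is the only one that spans its sites, so these trees give orthogonal strings in~\eqref{trees}, with no other contributions. Each shape occurs at least $(2d'-2m)^m/|\Aut T|$ times. Therefore
\begin{equation}
\overline{A_m(\Gamma)^2}\ge\Bigl(1-\frac{m+3}{d}\Bigr)^mg^{2m}a_m .
\label{bush}
\end{equation}
With $m=\lfloor\sqrt d\rfloor$, Eq.~\eqref{transfer} gives $\gamma\ge(\sqrt\rho-o(1))g$. Since $\pi/(2\sqrt{0.78})=1.7785\ldots$, this proves~\eqref{window}. If all $|J_e|$ are equal, no averaging was needed, and the upper bound holds for every pattern of signs.

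For the almost sure statement we need the average of $\ln A_m(\Gamma)$. Fix a shape, and assign to its bonds disjoint groups of $K=\lfloor d'/m\rfloor$ axes. Let $Y$ be the mean of $\prod_eJ_e^2/\overline{J^2}$ over the embeddings that respect this assignment. Then $A_m(\Gamma)^2$ is at least the right side of~\eqref{bush} times a convex combination of such $Y$.

Each $Y$ is a product, over the branches at the root, of factors $\frac1{2K}\sum_iy_iY_i$. Here $y_i=J_i^2/\overline{J^2}$ belong to the first bond, and the $Y_i$ of the remaining subtree are independent of all the $y_i$. With $y=\frac1{2K}\sum_iy_i$, concavity gives
\[
\ln\frac1{2K}\sum_iy_iY_i\ge\ln y+\sum_i\frac{y_i}{2Ky}\ln Y_i .
\]
By induction, $\overline{\ln Y}\ge m\,\overline{\ln y}$. Also $\overline{\ln y}\to0$ as $K\to\infty$, because $y\to1$ and $\ln y\ge\frac1{2K}\sum_i\ln y_i$, which is uniformly integrable. Hence $\overline{\ln A_m(\Gamma)^2}\ge m\ln(\rho g^2)-o(m)$. The logarithm of the right side of~\eqref{skeleton} is a sum of $M$ independent, identically distributed terms. The law of large numbers holds almost surely along a subsequence of $M$, which suffices for~\eqref{taugamma}.

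On the planar lattice we use the orthogonality of the monomials $\prod_{e\in T}\xi_e$. By~\eqref{trees}, it gives $\overline{A_n^2}\ge(s^2/4)^n\sum_T\nu(T)$. Keep the trees that consist of a skeleton with $\ell=2$ on $R\ZZ^2$, stalks along the vector $(1,1)$, and bushes of $m=\lfloor Z^{1/4}\rfloor$ bonds. Only $O(m^2)$ bushes can come within distance $R$ of a given site. If we place the bushes one bond at a time, each bond therefore has at least $Z-Cm^3$ choices. We bound $\nu(T)$ by applying~\eqref{skeleton} to $T$ as a graph in its own right. Summing over shapes, we get
\[
\overline{A_{M(m+3)}^2}\ge\Bigl[\Bigl(\frac{s^2}4\Bigr)^{m+3}\frac{(Z-Cm^3)^m\,a_m}{[C_0(m+3)]^6}\Bigr]^M .
\]
Thus $\gamma\ge(\sqrt\rho-o(1))\sqrt Zs/2$, which again proves~\eqref{window}.

It remains to prove~\eqref{am}. Let the root of $T$ have $k$ branches with $p_1,\dots,p_k$ bonds, $\sum p_i=n$. Let $T_i$ be the $i$-th branch without its first bond, and put $x_i=p_i/n$. In a uniformly random interleaving of the branches, their first bonds appear in a size-biased order $\pi$: at each stage, a remaining branch is chosen with probability proportional to $p_i$. Let $\Psi$ be the average over $\pi$ of the matrix-valued tensor $\Pi_\pi=L^{a_{\pi_k}}\cdots L^{a_{\pi_1}}$. With the product $(A,B)=\frac13\sum_{a_1,\dots,a_k}\Tr A^\dagger B$, we have
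\begin{equation}
\nu(T)=(\Psi,\Psi)\prod_i\frac{\nu(T_i)}{p_i^2},\qquad
a_n=\sum_k\frac1{k!}\sum_{p_1+\dots+p_k=n}(\Psi,\Psi)\prod_i\frac{a_{p_i-1}}{p_i^2}.
\label{rec}
\end{equation}

We bound $(\Psi,\Psi)$ by a projection. Let $\Theta_i$ be the uniform average of $\Pi_\pi$ over the orders with $\pi_1=i$. It is symmetric in the other $l=k-1$ indices. Contractions with a symmetric tensor can be written as averages over a standard complex Gaussian vector $z\in\mathbb C^3$. Put $B=z^aL^a$, and use the identity $\sum_aL^aNL^a=\Tr N-N^{\mathsf T}$ for $(L^a)_{bc}=-\ii\epsilon_{abc}$. If $i$ has $j$ predecessors in $\pi$, we find
\[
(\Theta_i,\Pi_\pi)=\frac1{3\,l!}\Bigl\langle\Tr\Bigl[B^{\dagger l}B^{l-j}\bigl(\Tr B^j-(-B)^j\bigr)\Bigr]\Bigr\rangle_z .
\]
This is evaluated using $B^2=z\!\cdot\!z-zz^{\mathsf T}$, $B^3=(z\!\cdot\!z)B$ and $\langle|z\!\cdot\!z|^{2q}\rangle_z=(2q+1)!$. For $l\ge1$ the result is
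\begin{equation}
(\Theta_i,\Pi_\pi)=\alpha_l(1+\delta_{i,\pi_1})-\varepsilon_l\,\delta_{i,\pi_k},
\qquad \alpha_l=\frac{\langle\Tr B^{\dagger l}B^l\rangle_z}{3\,l!}.
\label{gram}
\end{equation}
In particular, $(\Theta_i,\Theta_i)=2\alpha_l$, and $(\Theta_i,\Theta_{i'})=\beta_l=\alpha_l-\varepsilon_l/l$ for $i\ne i'$. Explicitly, $\alpha_0=1$ and
\[
\begin{array}{llll}
l\text{ odd:}&\alpha_l=\frac23(l+2),&\varepsilon_l=0,&\beta_l=\frac23(l+2);\\[3pt]
l\ge2\text{ even:}&\alpha_l=\frac23(l+2+l^{-1}),&\varepsilon_l=\frac43(1+l^{-1}),&\beta_l=\frac23(l+2)(1-l^{-2}).
\end{array}
\]

Now take $\Theta=\sum_ix_i\Theta_i$. This is the average of $\Pi_\pi$ when the first branch is size-biased and the rest are ordered uniformly. By~\eqref{gram}, $(\Theta,\Psi)-(\Theta,\Theta)$ equals $\varepsilon_l$ times the mean of $x_{\pi_k}$ in this ensemble minus its mean in the size-biased one. Given the first branch, a larger branch is less likely to come last in a size-biased order. The difference is therefore nonnegative, by Chebyshev's sum inequality. Hence
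\begin{equation}
(\Psi,\Psi)\ge(\Theta,\Theta)=2\alpha_l\sum_ix_i^2+\beta_l\sum_{i\ne i'}x_ix_{i'} .
\label{proj}
\end{equation}
For $k=1$ both sides equal $2$. As a check, \eqref{rec} gives $n!^2a_n=2,10,96$ for $n=1,2,3$. These are exactly the minima of the left side of~\eqref{monic} for the mean-field moments $D_2,D_4,D_6=2,14,194$ of Ref.~\cite{FIK}, in units $g=1$.

Put $u_p=a_{p-1}/(p\rho^p)$ and $G(y)=\sum_{p\ge1}u_py^p/p$. Let $W_n$, $V_n$ and $Q_n$ be the coefficients of $y^n$ in
\begin{gather*}
W=\sum_{l\ge0}\frac{\alpha_l}{l!}G^l=1+2G+\tfrac32G^2+\tfrac59G^3+\cdots,\\
V=\sum_{l\ge0}\frac{\beta_{l+1}}{l!}G^l=2+2G+\tfrac53G^2+\tfrac58G^3+\cdots,\qquad Q=(yG')^2 .
\end{gather*}
Then $u_1=1/\rho$, and~\eqref{rec} and~\eqref{proj} give
\begin{equation}
u_{n+1}\ge R_n:=\frac1{\rho\,n^2(n+1)}\Bigl[2\sum_{p=1}^npu_pW_{n-p}+\sum_{q=2}^nQ_qV_{n-q}\Bigr].
\label{Rn}
\end{equation}
Here $R_n$ is a polynomial in $u_1,\dots,u_n$ with nonnegative coefficients. So any nonnegative trial sequence with $u_1\le1/\rho$ and $u_{n+1}\le R_n$ is a lower bound for the true one. We take the sequence in Table~\ref{tab}, continued by $u_n=2$ for $n\ge10$. It satisfies $n\rho u_n\ge1$ for $n\ge2$, so once it is verified, \eqref{am} follows. The table verifies it for $n\le10$.

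\begin{table}[t]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccc}
$n$&0&1&2&3&4&5&6&7&8&9&10\\\hline
$u_n$&&1.282&1.643&1.755&1.800&1.841&1.879&1.915&1.950&1.985&2\\
$Q_n$&&&1.643&4.212&7.199&10.38&13.71&17.18&20.78&24.51&28.37\\
$W_n$&1&2.564&4.108&5.500&6.881&8.289&9.735&11.21&12.74&14.30&15.90\\
$V_n$&2&2.564&4.382&5.997&7.581&9.182&10.81&12.48&14.19&15.94&17.72\\
$R_n$&&1.643&1.755&1.800&1.841&1.879&1.915&1.950&1.985&2.018&2.051
\end{tabular}
\caption{The trial sequence. The values of $u_n$ are exact by definition. The other rows are rounded down, and $R_n$ is evaluated from the rounded entries.}
\label{tab}
\end{table}

For $n\ge11$ we argue as follows. The deficits $\delta_p=2-u_p$ vanish for $p\ge10$, and
\[
\sum\delta_p=1.95,\qquad\sum p\,\delta_p=5.618,\qquad\sum p^2\delta_p=24.462 .
\]
The coefficients $E_n$ of $e^G$ obey $nE_n=\sum_pu_pE_{n-p}$. The bound $E_n\ge0.32(n+3)$ holds for $n=0,1$. It propagates because $\sum_{p\le n}\delta_p(n+3-p)\le2n$ for $n\ge2$. This is checked directly for $n\le8$, and for $n\ge9$ the sum equals $1.95n+0.232$.

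Since $\alpha_l\ge\frac23(l+2)$ for $l\ge1$, the coefficients of $W$ dominate those of $\frac23(2+G)e^G$, apart from the constant term. For $n\ge11$ this gives
\[
W_n\ge\tfrac23\cdot0.32\Bigl[2(n+3)+\sum_{p\le11}\frac{u_p}p(n+3-p)\Bigr]\ge1.48n+0.16\ge1.36(n+1).
\]
Next, $\beta_2=2$ and $\beta_{l+1}\ge\frac23(l+2)+\frac5{12}$ for $l\ge2$. For $n\ge11$ we therefore have
\[
V_n\ge1.36(n+1)+\tfrac5{12}(E_n-2/n)\ge1.49(n+1).
\]
By the table, the bound $W_n\ge1.36(n+1)$ holds for all $n\ge2$, and $V_n\ge1.49(n+1)$ for all $n\ge3$. The surplus $0.51$ of $V_0$ covers the deficits $0.416$ and $0.088$ of $V_1$ and $V_2$ in~\eqref{Rn}, because $Q_q$ increases with $q$. Finally, $Q_2\ge1.6$ and $Q_q\ge3.4(q-2)$ for all $q$. The latter follows from the table and from $Q_q\ge4(q-1)-4\sum\delta_p$ for $q\ge9$.

The bracket in~\eqref{Rn} is thus at least
\begin{multline*}
2.72\Bigl[\frac{n(n+1)(n+2)}3-5.618(n+1)+24.462\Bigr]-1.44n-0.624(n-1)\\
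+1.49\Bigl[\frac{3.4\,n(n-1)(n-2)}6+1.6(n-1)\Bigr].
\end{multline*}
This exceeds $2\rho n^2(n+1)$ by at least $0.191n^3-1.373n^2-11.46n+49.49$. The cubic is larger than $11$ at $n=11$ and increases from there on. Hence $R_n\ge2$, and~\eqref{am} is proved.

The bound also applies to the mean-field equations. Their moments are the limits of the hypercubic moments as $d\to\infty$ at fixed order and fixed $g$~\cite{Zobov88,Zobov00}. The inequalities~\eqref{monic} and~\eqref{bush} survive this limit, so the mean-field solution has $g\tau_*<1.779$.

The window is narrower on the Bethe lattice. Let $|J_e|=J$, with arbitrary signs. The upper bound is proved as before, with subtrees as bushes. For the lower bound, expand $\langle\sigma_0^3,e^{\tau\cL}\sigma_0^3\rangle$ in time-ordered sequences of steps. Each step has a bond, a label and an amplitude of modulus $J/2$. Call an excursion of a bond a maximal time interval during which the string is nontrivial beyond that bond. Excursions of a bond lie inside those of its parent bond, and each begins and ends with a step on its own bond. Given the current string, the first step has at most two possible labels and the last has one. Any intermediate step on that bond has at most three. If we record labels in this relative way and drop all other constraints, we get $F(\ii\tau)\le\Phi(\tau)$, where
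\[
\ln\Phi(\tau)=2g^2\int_0^\tau(\tau-t)\,e^{3Jt/2}\,\Phi(t)\,dt .
\]
The function $\phi=\ln\Phi+3J\tau/2$ solves $\phi''=2g^2e^\phi$ with $\phi(0)=0$ and $\phi'(0)=3g/\sqrt Z$. As $Z\to\infty$ this becomes the Blume--Hubbard equation~\cite{BH}, and the blow-up time tends to $\pi/2g$. Thus $1.57<g\tau_*<1.779$ on the Bethe lattice for large $Z$.

\section{Coherent cascades}

On a lattice with loops, many trees in~\eqref{trees} span the same sites and can interfere. We now find strings for which the interference is entirely constructive. Equation~\eqref{trees} is linear in each coupling. By Jensen's inequality, $\overline{A_m(\Gamma)^2}$ is therefore at least the value of $A_m(\Gamma)^2$ for uniform couplings $|\bar J|$. So it suffices to treat couplings $J_e\ge J_0>0$.

Suppose that the sites of the bush have levels $\chi(x)\in\{0,\dots,r\}$. Only the root has level $0$, and each bond joins equal or adjacent levels. Call a tree \emph{admissible} if each site has at most two children, all one level above it.

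We use the orthonormal basis $1$, $\sigma^3$, $\sigma^\pm=(\sigma^1\pm\ii\sigma^2)/\sqrt2$, in which $\sigma^\pm$ carry charge $\pm1$. To an admissible tree $T$ with $m$ bonds we assign the string $\Sigma_T$ with $\sigma^+$, $\sigma^3$ or $\sigma^-$ on the sites with $0$, $1$ or $2$ children. We claim that
\begin{equation}
\frac1{m!}\bigl|\langle\Sigma_T,\cL_+^m\sigma_0^+\rangle\bigr|
=\sum_{T':\,\Sigma_{T'}=\Sigma_T}\ \prod_{e\in T'}\frac{J_e}{2\eta(e)},
\label{positive}
\end{equation}
where the sum runs over admissible trees.

The charge $q_x$ of a site in $\Sigma_T$ is one minus its number of children. It follows that the dipole moment $\sum_x\chi(x)q_x$ equals $m$. It also follows that the total charge at levels $\ge i$ equals the number $n_i$ of sites of $T$ at level $i$. The initial dipole moment is zero, and one step changes it by at most one. Hence, in any contributing tree $T'$, every bond moves a unit charge one level up. So $T'$ has exactly $n_i$ bonds between the levels $i-1$ and $i$.

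We show, by descending induction on $i\ge1$, that each site at level $i$ has exactly one bond of $T'$ leading down. If this holds above level $i$, a site with no such bond would be disconnected from the root. So each of the $n_i$ sites has at least one, and therefore exactly one. Charge conservation at each site now shows that $T'$ is admissible, with $\Sigma_{T'}=\Sigma_T$.

The only steps that occur are thus
\[
\sigma_j^+\to-\tfrac12J_{jk}\,\sigma_j^3\sigma_k^+,\qquad
\sigma_j^3\to\tfrac12J_{jk}\,\sigma_j^-\sigma_k^+ .
\]
The overall sign is fixed by the number of sites that have children, which is determined by $\Sigma_T$. Counting the growth orders gives~\eqref{positive}.

Assume now that the bush has two properties:
\begin{itemize}
\item[(i)] level $i$ contains at most $C\,8^{r-i}2^i$ sites;
\item[(ii)] for some $m\ge2^{r-2}$, there are at least $(cZ)^m$ admissible trees with $m$ bonds.
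\end{itemize}
An admissible tree has at most $2^i$ sites at level $i$, and the bonds ending there have $\eta<2^{r-i+1}$. Hence
\[
\log_2\prod_e\eta(e)\le\sum_i2^i(r-i+1)\le2^{r+2}\le16m .
\]
For $N\ge k$, a set of at most $N$ elements has at most $(eN/k)^k$ subsets of size at most $k$. By (i), the number of distinct strings $\Sigma_T$ is therefore at most $3^{m+1}\prod_i(C8^{r-i})^{2^i}\le C^m$. The amplitudes~\eqref{positive} of these strings add up to at least $(cZJ_0)^m$. The Cauchy--Schwarz inequality gives
\begin{equation}
A_m(\Gamma)\ge(cZJ_0)^m .
\label{coherent}
\end{equation}
The gain over~\eqref{bush} arises because about $Z^m$ trees feed only $C^m$ strings. It remains to construct the bushes.

On the planar lattice, let level $i\ge1$ be the $\ell^1$ ball of radius $R/10$ centered at distance $\lfloor3R/4\rfloor i$ from the root along an axis. Each ball has $N\ge cZ$ sites. Consecutive levels are completely connected, and more distant ones are not connected at all. Choose $r$ so that $N/4<2^r\le N/2$; then (i) holds. There are at least $(N/4)^m$ complete binary trees, with $m=2^{r+1}-2$, which gives (ii).

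We place the skeleton on $R\ZZ^2$, with $\ell=4(r+3)$. Each stalk has two bonds and points north or east, perpendicular to the bond $b$. The bush continues in the same direction. It reaches at most a quarter of the way across a cell of the skeleton grid, so no extra bonds arise. Here $h=O(\ln Z)$ and $m\ge cZ$.

On the hypercubic lattice we keep the skeleton of Section~\ref{sec:est}. The bush is the part of the cube $\{0,1\}^{d'}$ with $\chi(x)=\sum_ix_i\le r$. We take $r$ to be the largest integer such that $2^r\le\frac1{16}\binom{d'}r$. Stirling's formula gives $3d'/4\le r\le4d'/5$ for large $d'$. Maximality gives $\binom{d'}r\le144\cdot2^r$. Since $\binom{d'}{i-1}\le4\binom{d'}i$ for $i\le r$, property (i) holds.

For (ii), we map the complete binary tree of depth $r$ into the cube at random. The two children of each vertex switch on two distinct, uniformly chosen zero coordinates. Consider two vertices at depth $i$ whose last common ancestor is $k$ levels below them. They never land on the same site if $k=1$. Otherwise they do so with probability at most $\binom{d'-i+k}k^{-1}$. A given vertex has $2^{k-1}$ such relatives.

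Delete every vertex that collides with another, together with its descendants. What survives is an admissible tree. A given leaf is deleted with probability at most
\begin{equation}
\sum_{k=2}^r2^{k-1}\sum_{i=k}^r\binom{d'-i+k}k^{-1}\le2\sum_{k=1}^{r-1}t_k,
\qquad t_k=2^k\binom{d'-r+k}k^{-1}.
\label{collide}
\end{equation}
Here we used $\sum_{N\ge N_0}\binom Nk^{-1}=\frac k{k-1}\binom{N_0-1}{k-1}^{-1}$.

We have $t_1=O(1/d')$ and $t_r\le1/16$. The ratio $t_k/t_{k-1}=2k/(d'-r+k)$ increases with $k$. It is at most $2/3$ for $k\le(d'-r)/2$ and at least $4/3$ for $k\ge2(d'-r)$. Since $r\ge3(d'-r)$, the terms between these two ranges are exponentially small in $d'$. So~\eqref{collide} is at most $6t_r+o(1)<1/2$.

It follows that, with probability at least $1/3$, a quarter or more of the leaves survive. Some size $m$ with $2^{r-2}\le m<2^{r+1}$ therefore occurs with probability at least $1/(24m)$. A given admissible tree with $m$ bonds can be matched with the binary tree in at most $2^m$ ways. Each matching has probability at most $(d'-r)^{-m}$. Hence there are at least $(d'/10)^m/(24m)$ admissible trees with $m$ bonds, which is (ii). Here $h=3$, and $m$ is exponentially large in $d$.

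In both cases the last factor in~\eqref{transfer} tends to $1$, so~\eqref{coherent} gives $\gamma\ge cZJ_0$. For a single sample we use~\eqref{skeleton} directly, and the bare skeleton for bounded $Z$. This proves~\eqref{uniform}. For random couplings we obtain the rate $cZ|\bar J|$, while Section~\ref{sec:est} gave at least the rate $c\sqrt Zs$. Each holds along an arithmetic progression, and the larger of the two is at least $c\,\Omega$. This proves~\eqref{goal}, and hence~\eqref{main}.

For a fixed distribution with $\bar J\ne0$, we conclude that $g\tau_*$ is of order $Z^{-1/2}$. In the uniform hypercubic model, every moment converges to its mean-field value as $d\to\infty$, and yet $g\tau_*\to0$.

\section{Low frequency noise}

In Ref.~\cite{FIK}, the high frequency tail sets the switching rate of strongly coupled pairs, and through it the $1/f$ noise. The interaction there is of the RKKY form, $J_{jk}\propto r_{jk}^{-3}\cos\phi_{jk}$. Our bounds extend to this interaction if the spins occupy a square lattice and the phases are independent and uniform. The derivation of~\eqref{wick} is unchanged, with $Zs^2$ replaced by $\sum_k\overline{J_{jk}^2}=4g^2$. For the lower bound, we average~\eqref{trees} over all couplings except those between nearest neighbors. By Jensen's inequality this can only decrease $\overline{A_n^2}$, and it leaves a nearest-neighbor model that carries a fixed fraction of $g^2$. Hence~\eqref{main} holds with $\Omega=g$. The exponential law assumed in Ref.~\cite{FIK} is thus valid for this model, for the integrated spectral weight and up to constants in the exponent.

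The step from this law to the noise spectrum uses the golden rule and randomly positioned spins, and we have not made it rigorous. Within that picture, a pair with splitting $\Delta E\gg\Omega$ switches at a rate $\Gamma$ with $\ln(g/\Gamma)$ of order $\Delta E/\Omega$. The $1/f$ form does not depend on the value of $\Omega$, but the pairs responsible for a given frequency do. Once $|\bar J|$ exceeds about $s/\sqrt Z$, the slowest pairs are governed by the mean exchange $Z|\bar J|$ rather than by $g$.

\begin{thebibliography}{99}
\bibitem{FIK} L.~Faoro, L.~Ioffe and A.~Kitaev, \emph{Dissipationless dynamics of randomly coupled spins at high temperatures}, arXiv:1112.3855.
\bibitem{Zobov88} V.~E.~Zobov, Theor. Math. Phys. \textbf{77}, 1299 (1988).
\bibitem{Graesser} T.~Gr\"a\ss er, P.~Bleicker, D.-B.~Hering, M.~Yarmohammadi and G.~S.~Uhrig, \emph{Dynamic mean-field theory for dense spin systems at infinite temperature}, arXiv:2107.07821.
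\bibitem{Zobov00} V.~E.~Zobov, Teor. Mat. Fiz. \textbf{123}, 116 (2000).
\bibitem{ZP} V.~E.~Zobov and M.~A.~Popov, Teor. Mat. Fiz. \textbf{131}, 491 (2002).
\bibitem{ADH} D.~A.~Abanin, W.~De Roeck and F.~Huveneers, Phys. Rev. Lett. \textbf{115}, 256803 (2015).
\bibitem{HPA} W.~W.~Ho, I.~Protopopov and D.~A.~Abanin, \emph{Bounds on energy absorption and prethermalization in quantum systems with long-range interactions}, arXiv:1706.07207.
\bibitem{Parker} D.~E.~Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi and E.~Altman, Phys. Rev. X \textbf{9}, 041017 (2019).
\bibitem{Bouch} G.~Bouch, J. Math. Phys. \textbf{56}, 123303 (2015).
\bibitem{Cao} X.~Cao, \emph{A statistical mechanism for operator growth}, arXiv:2012.06544.
\bibitem{ST} N.~Shiraishi and H.~Tasaki, \emph{The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities}, Ann. Henri Poincar\'e (2026), arXiv:2412.18504.
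\bibitem{Tasaki} H.~Tasaki, \emph{Trees that can be grown in ``too many'' ways: Bouch's construction and a bound for every size}, arXiv:2412.16912 (2026 revision).
\bibitem{BH} M.~Blume and J.~Hubbard, Phys. Rev. B \textbf{1}, 3815 (1970).
\end{thebibliography}

\end{document}
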